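# A proof by hand of the coprime-to-3 theorem for integer-matrix forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBenedetto and Rouse proved that a positive-definite integer-valued quadratic form representing 31 specified integers represents every positive integer prime to 3. Their proof analyses 9611 quaternary forms by computer, more than half of them with modular forms. We prove the theorem by hand for all integer-matrix forms, and for six families of integer-valued forms. **We do not obtain a simpler proof of the full integer-valued theorem.**

## 1. Results

All forms are positive definite and integer-valued. A form is *integer-matrix* if its cross coefficients are even. We write ⟨a,b,c⟩ for ax²+by²+cz², and we identify forms with lattices.

**CCXC Theorem** (DeBenedetto–Rouse [DR]). *A form that represents*

> 1, 2, 5, 7, 10, 11, 13, 14, 17, 19, 22, 23, 26, 29, 31, 34, 35, 37, 38, 46, 47, 55, 58, 62, 70, 94, 110, 119, 145, 203, 290

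*represents every positive integer prime to 3.*

The proof in [DR] is the only one I know. It combines Bhargava's escalation method [B], the classification of regular ternary forms [JKS], and the modular-form methods of Bhargava–Hanke [BH] and Rouse [R]. Bordignon and Cherubini [BC] treat the analogous problem for larger primes.

The following statement is Corollary 3 of [DR], where it is deduced from the CCXC Theorem by a further enumeration.

**Theorem 1.** *An integer-matrix form, of any rank, that represents every element of*

> A = {1, 2, 5, 7, 10, 11, 14, 19, 22, 31, 35}

*represents every positive integer prime to 3.*

We also prove some cases of the integer-valued theorem.

**Theorem 2.** *The CCXC Theorem holds for every integer-valued form that contains ⟨1,1,2⟩, ⟨1,2,2⟩, or one of*

- U₆ = x²+xy+y²+2z²,
- U₁₀ = x²+y²+3z²+xz+yz,
- U₁₈ = x²+2y²+3z²+xz+2yz,
- U₂₂ = x²+2y²+3z²+xz.

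What is new is the proofs. They use no modular forms, no machine computation, no result of [DR], and neither the 15-theorem nor the 290-theorem.

The usual method passes from a ternary sublattice T to T ⊥ ⟨d⟩. Here d can be large, which leaves a long range of integers to check. We work instead in the cosets wv+T, where v is a short vector supplied by the hypothesis and w is small. The remaining numerical checks are few, and all appear below.

## 2. Classical input

Put B(x,y) = Q(x+y)−Q(x)−Q(y) and x·y = B(x,y)/2. Let S be the set of sums of two squares, including 0. For c ≥ 1 define

- T_c = ⟨1,2,c/2⟩ if c is even,
- T_c = x²+2y²+2yz+((c+1)/2)z² if c is odd.

Each form in the following table is alone in its genus, and misses exactly the positive integers shown. See [D, pp. 112–113] for the diagonal forms and [JKS, LK] for the one-class genera. The right-hand column lists the local obstructions.

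| Forms | Integers missed |
|---|---|
| ⟨1,1,1⟩, ⟨1,2,2⟩, T₉ | 4ᵏ(8l+7) |
| ⟨1,2,3⟩, U₆, U₂₂ | 4ᵏ(16l+10) |
| ⟨1,1,2⟩, ⟨1,2,4⟩, U₁₈ | 4ᵏ(16l+14) |
| U₁₀ | 4ᵏ(16l+6) |
| ⟨1,1,5⟩ | 4ᵏ(8l+3) |
| ⟨1,2,6⟩, T₁₁ | 4ᵏ(8l+5) |
| ⟨1,1,3⟩ | 9ᵏ(9l+6) |
| ⟨1,1,6⟩ | 9ᵏ(9l+3) |
| ⟨1,2,5⟩ | 25ᵏ(25l±10) |
| ⟨1,5,5⟩ | 5l±2 and 4ᵏ(8l+7) |
| ⟨1,5,10⟩ | 25ᵏ(5l±2) |

The form K = x²+xy+2y²+7z² is also alone in its genus [JKS, LK].

From [C] we use the Hasse–Minkowski theorem, Witt's theorem, and one further fact. A positive integer primitively represented by a form over every ℤₚ is primitively represented by some form in its genus.

If a sum of three squares is prime to 3, one of the squares is divisible by 3. Hence:

**(1)** ⟨1,1,9⟩ represents every sum of three squares that is prime to 3.

**Standing assumption.** Suppose Theorem 1 fails for a lattice L. Let n be the least positive integer prime to 3 that L misses. Then n is squarefree and n ∉ A. We show in every case that L represents n after all.

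## 3. Cosets of a ternary sublattice

Let T ⊂ L be ternary and let v ∈ L. Write v = v₀+v₁ with v₀ ∈ ℚT and v₁ ⊥ T, and put δ = Q(v₁). Then 0 ≤ δ ≤ Q(v), and v₀ lies in T* = {u ∈ ℚT : u·T ⊂ ℤ}. Consider the following condition.

**(2)** Every automorphism of T*/T preserving u·u′ modulo ℤ is induced by an isometry of T.

The next lemma is the standard genus argument, applied to a coset.

**Lemma 3.** *Suppose T is alone in its genus and satisfies (2). Let w be an integer with n > w²δ. If wv+Tₚ contains a vector of norm n for every prime p, then so does wv+T.*

*Proof.* Put r = n−w²δ and C = wv₀+T. Choose uₚ ∈ Cₚ of norm r for each p. By Hasse–Minkowski, some u ∈ ℚT has norm r. We may take uₚ = u for almost all p.

By Witt's theorem there are local isometries ρₚ, almost all trivial, with ρₚuₚ = u. The lattice with localizations ρₚTₚ is in the genus of T, so it equals ρT for a rational isometry ρ. Thus σₚ = ρ⁻¹ρₚ preserves Tₚ.

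By (2), a single isometry σ of T acts on T*/T as the family (σₚ) does. Then ρ⁻¹u = σₚuₚ lies in σCₚ for all p. So σ⁻¹ρ⁻¹u lies in C and has norm r. Adding wv₁ gives the required vector. ∎

**Proposition 4.** *L contains none of ⟨1,2,2⟩, T₉, ⟨1,2,3⟩, ⟨1,2,4⟩, ⟨1,1,5⟩.*

*Proof.* Suppose L contains one of them, T. Put t = 7, 7, 10, 14, 11 respectively, and let e = ord₂ t. Since T misses the squarefree integer n, we have n ≡ t (mod 2^(e+3)) and n > t. Choose v ∈ L of norm t.

*Condition (2).* For T₉, ⟨1,2,3⟩ and ⟨1,1,5⟩, the group T*/T is cyclic of order 9, 6 and 5. Only ±1 preserve the pairing.

For ⟨1,2,2⟩, the only nontrivial possibility is to exchange e₂/2 and e₃/2, and an isometry does this.

For ⟨1,2,4⟩, the only classes of norm 1/4 are ±e₃/4, and their orthogonal complement has order 2. Again only ±1 occur.

*Odd primes.* For odd p, the lattice Tₚ contains a hyperbolic plane H. Indeed, either Tₚ is unimodular, or p = 3 and T ⊃ ⟨1,2⟩, or p = 5 and T ⊃ ⟨1,1⟩. On wv+H the form is (x+α)(y+β) plus a constant, so it takes every value in ℤₚ.

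*The prime 2.* We claim that one of the following holds.

- (i) v+T₂ represents n.
- (ii) 2v+T₂ represents n, and B(v,T) ⊂ 4ℤ.

Here T₂ means T⊗ℤ₂.

Let x ∈ T₂ and β = B(v,x) ≠ 0. Under the substitution k = (n−t)κ/β, the equation Q(v+kx) = n becomes

> κ + λκ² = 1, where λ = Q(x)(n−t)/β².

By Hensel's lemma, (i) holds if β divides n−t and λ ∈ 2ℤ₂. In particular it holds if ord₂ β ≤ 1 for some x. So assume B(v,T) ⊂ 4ℤ.

The number n−4t has valuation e and lies in a different 2-adic square class from t. By the table, some x ∈ T₂ has Q(x) = n−4t. If ord₂ β ≤ e+1 for this x, the criterion above gives (i).

Otherwise γ = β/(n−4t) lies in 4ℤ₂. The equation Q(2v+kx) = n reads k²+2γk = 1. It is soluble because 1+γ² is a 2-adic square. This proves the claim.

*Size.* Lemma 3 now shows that L represents n, unless (ii) holds and n ≤ 4δ ≤ 4t. In that event (t,n) is one of (7,23), (10,26), (14,46), (11,43).

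Let R = ⟨1,2⟩ or ⟨1,1⟩ be spanned by the first two basis vectors of T. Since B(v,T) ⊂ 4ℤ, the projection of v to ℚR lies in R. It has norm 4a²+2b² or 4a²+4b², respectively, for integers a and b.

Subtracting this projection gives L ⊃ R ⊥ ⟨c⟩, where c is t minus that norm and 4c ≥ 4δ ≥ n. The possibilities for n = c+(n−c) are

> 23 = 7+16, 26 = 10+16 = 8+18, 46 = 14+32 = 12+34, 43 = 11+32.

In each case R represents n−c. ∎

**Proposition 5.** *L does not contain T = ⟨1,2,5⟩.*

*Proof.* Suppose it does. Then n ≡ ±10 (mod 25) and n ≥ 65. Let v have norm 10, and let a, b, c be its inner products with the basis of T. Then δ = 10−a²−b²/2−c²/5, and

> 5Q(2v+(x,y,z)) = 5(x+2a)² + 10(y+b)² + (5z+2c)² + 20δ.

Suppose 5 ∤ c. The positive integer 5n−20δ is congruent to 4c² modulo 5, so it equals 5X²+10Y²+Z² for some integers X, Y, Z. Necessarily Z ≡ ±2c (mod 5), so L represents n.

Suppose 5 | c. Then it suffices that T represent n−4δ, which it does unless 5 | 2a²+b². That condition forces 5 | a and 5 | b, and hence a = b = 0 because δ ≥ 0.

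Now L ⊃ T ⊥ ⟨δ⟩ with δ = 5 or 10. One of n−δ and n−4δ is ±5 modulo 25, and T represents it. ∎

## 4. A descent at 2 and 3

Two ternary forms of determinant 7 remain, T₇ and ⟨1,1,7⟩. We use their duals. Let N be the norm on 𝒪 = ℤ[(1+√−7)/2], and put

> F = s²+7x²+7y², F′ = 2N(α)+7z².

Call a positive integer m *admissible* if it is a nonzero square modulo 7, or if 7 divides it exactly once. Call an admissible m *good* if at least one of the following holds:

- m ≡ 0 or 3 (mod 4);
- 9 | m;
- m ≡ 2 (mod 3) and m > 2.

The next lemma is a dual version of results in Kaplansky's paper [K]. The use of ℤ[√−2] in its proof goes back to B. W. Jones.

**Lemma 6.** *Both F and F′ represent every good integer. Moreover, F′ represents every admissible multiple of 3.*

*Proof.* Let m be admissible. The form K = N(α)+7z² contains a hyperbolic plane at every p ≠ 7, and is ⟨1,7,7⟩ at 7. So it represents m primitively over every ℤₚ, and hence over ℤ. Fix such a representation.

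The ring 𝒪 is a principal ideal domain in which 2 splits, and its elements of odd norm lie in ℤ[√−7]. So an even norm is twice a norm, and a norm that is odd or divisible by 4 has the form a²+7b².

We also use the identity

**(3)** 2a²+7z² = s²+14r², where s = (2a+7z)/3 and r = (a−z)/3.

The inverse substitution is a = (s+7r)/3, z = (s−2r)/3.

*The form F.* Let m be good. It is represented by F unless N(α) ≡ 2 (mod 4). In that case m ≡ 1 or 2 (mod 4), and

> m = 2a²+14b²+7z² with gcd(a,b,z) = 1.

Whenever m has an expression 2a²+14b²+7z² with a ≡ ±z (mod 3), identity (3) gives m = s²+7(r+b)²+7(r−b)². This settles the case 9 | m: apply the preceding discussion to m/9 and triple the variables.

Now let m ≡ 2 (mod 3) and a ≢ ±z (mod 3). Reduction modulo 3 shows that 3 divides b and z but not a. Since m > 2 and gcd(a,b,z) = 1, the number z²+2b² is a positive multiple of 3.

In the factorization of z+b√−2, replace every factor 1−√−2 by 1+√−2. This preserves z²+2b² and makes both z and b prime to 3. Now a ≡ ±z (mod 3), as required.

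*The form F′.* We are done if N(α) is even, so assume m = s²+7x²+7y². If s has the same parity as x or y, say x, then s²+7x² is twice a norm and we are done.

Otherwise x ≡ y ≢ s (mod 2). Then m ≡ 1 or 2 (mod 4), so by hypothesis m ≢ 1 (mod 3). Write m = s²+14r²+14b². Since m ≢ 1 (mod 3), one of r and b is ±s modulo 3. We may assume r ≡ −s (mod 3). Then (3) gives m = 2(a²+7b²)+7z². ∎

## 5. Lattices containing ⟨1,2⟩

A vector of norm 1 splits off from L. Since L represents 2, it contains ⟨1,2⟩ or ⟨1,1⟩. Suppose first that it contains ⟨1,2⟩, with basis e₁, e₂. Put

> G(u) = 2Q(u) − 2(u·e₁)² − (u·e₂)² ≥ 0.

Completing squares shows that

**(4)** L represents k if and only if 2k = 2x²+y²+G(u) for some x, y ∈ ℤ and u ∈ L.

If G takes a value c > 0, then L ⊃ T_c, and G also takes the value 4c. So by Propositions 4 and 5, G avoids 1, 2, 4, 6, 8, 9 and 10. A vector u of norm 5 has G(u) = 10−2x²−y² for some x and y, so G(u) = 7.

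Take v of norm 7. After replacing v by ±v+ju for a suitable j, we have

> G(zu+wv) = 7z²+2bzw+cw², with 0 ≤ b ≤ 3, c ≤ 14 and b ≡ c (mod 2).

Here c > 0, because neither 14 nor 7 has the form 2x²+y². Both c and c+7−2b are values of G. With Δ = (7c−b²)/2, this leaves:

| b | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| c | 12, 14 | 7, 11, 13 | 12, 14 | 11, 13 |
| Δ | 42, 49 | 24, 38, 45 | 40, 47 | 34, 41 |

*L represents n if F′ represents m_w = 7n−Δw² for some w.* Indeed, such a representation gives 14n = 14x²+7y²+s²+2Δw². Then s ≡ ±bw (mod 7), so we may write s = 7z+bw and apply (4).

**Suppose Δ ≠ 49, and n ≡ 1 (mod 4) or n ≡ 2 (mod 3).** If 7 ∤ n, then m₀ is good. If 7 | n, then n ≥ 77, and m₂ or m₃, respectively, is good.

**Suppose Δ ≠ 49, and n ≡ 7 or 10 (mod 12).**

- If 3 ∤ Δ, then m₁ is admissible and m₁ ≢ 1 (mod 3), so Lemma 6 applies.
- If Δ = 24 or 42, then G takes the value 12, and T₁₂ = ⟨1,2,6⟩ represents n.
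- If Δ = 45 and n is odd, then m₁ is good.
- If Δ = 45 and n = 2k, then T₉ or T₁₁ represents the odd number k. So 2k = 2x²+y²+dz² with d = 9 or 11. Hence 2n = 2y²+(2x)²+2dz². Since G takes the values 18 and 22, (4) applies.

**Suppose Δ = 49.** Let k be squarefree and prime to 21. Then 7k = 49w²+7x²+2N(α) is soluble. This is clear for k = 1. Otherwise Lemma 6 applies, with w = 0 if k ≡ 2 (mod 3) and w = 1 if k ≡ 1 (mod 3).

Multiplying by 7 gives 49k = 49x²+7(7w)²+2N(√−7·α). So L represents both k and 7k, and therefore n.

Thus L does not contain ⟨1,2⟩.

## 6. Lattices containing ⟨1,1⟩

Now L = ⟨1,1⟩ ⊥ M. The lattice M misses 1 and 2 by §5, misses 3 and 6 by the table, and misses 5 by Proposition 4. Since L represents 7, so does M.

Since L represents 14 and 19, M represents an element of each of

> E₁₄ = {4, 9, 10, 12, 13, 14}, E₁₉ = {9, 10, 11, 14, 15, 17, 18, 19}.

So for either choice of t ∈ {14, 19}, M contains a binary form

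> g(z,w) = 7z²+2bzw+cw², with 0 ≤ b ≤ 3 and 0 < c ≤ t,

such that g(z,1) ∈ E_t for some z. Put Δ = 7c−b² and m_w = 7n−Δw².

We have 7g = (7z+bw)²+Δw². As in §5, it follows that *⟨1,1⟩ ⊥ g represents n if some m_w is good.* A positive m_w is admissible in each of these cases:

- 7 ∤ bw;
- b = 0 and 7 ∤ n−cw²;
- w = 0 and 7 ∤ n.

We need two further observations. The first holds because 1², 2², 4² ≡ 1, 4, 7 (mod 9).

**(5)** If n ≡ Δ ≡ 1 (mod 3), then 9 | m_w for some w ∈ {1,2,4}.

**(6)** If 0 < k < 226, k ≡ 10 (mod 12) and k ≠ 70, then k−14w² ∈ S for some w.

For (6), take w = 1 for k = 22, 46, 94, 118, 142, 214. Take w = 2 for 154, take w = 3 for 166 and 190, and take w = 0 otherwise.

### Step 0. If 7 | n, then Δ ≠ 49, 98

Write n = 7k, so that k ≥ 10 is squarefree and prime to 21. For Δ = 49 or 98, the lattice L contains ⟨1,1,7,7⟩ or ⟨1,1,7,14⟩. These contain 7 times ⟨1,1,7,7⟩ and 7 times ⟨1,2,7,7⟩, respectively. So it suffices to represent k by each of the last two forms.

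For ⟨1,1,7,7⟩, apply the criterion above to k, with Δ = 49. Take w = 0 if k ≡ 1 (mod 4) or k ≡ 2 (mod 3), and w = 1 if k ≡ 3 (mod 4). For k ≡ 10 (mod 12), use (5) if k ≥ 226 and (6) otherwise.

For ⟨1,2,7,7⟩, it suffices that some k−2w² be good. Choose w from {1,2,4} if k ≡ 1 (mod 3), and from {0,3,6} if k ≡ 2 (mod 3). Then k−2w² ≡ 2 (mod 3), and at least one choice makes it a nonzero square modulo 7.

The least such w gives k−2w² > 2, except possibly for

> k = 10, 13, 17, 19, 22, 31, 34, 38, 59.

For each of these, k or k−7 has the form x²+2w².

### Step 1. n ≡ 1 (mod 4) or n ≡ 2 (mod 3)

Take t = 14. If 7 ∤ n, then m₀ is good. Otherwise n ≥ 77 and Δ ≤ 97.

If n ≡ 1 (mod 4), then m₂ is good. If not, then m₃ is good unless n = 119 and Δ = 94 or 97. In those two cases m₁ = 739 or 736 is good.

### Step 2. n ≡ 10 (mod 12)

Take t = 14 and write n = 2k. If M represents 9, use (1). If M represents 4 or 12, then L contains twice ⟨1,1,2⟩ or twice ⟨1,1,6⟩, and so represents n.

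Suppose M represents 10. Then L contains twice ⟨1,1,5⟩, so k ≡ 3 (mod 8) and k ≥ 35. Let u, u′ ∈ M have norms 7 and 10, and put β = u·u′. Then

> 5Q(2u+au′)/2 = (5a+β)² + 70 − β².

The positive integer 5k−70+β² is 1, 2 or 5 modulo 8, and is β² modulo 5. So it equals Z²+5x²+5y², and we may write Z = 5a+β. This gives n = 2(x²+y²)+Q(2u+au′), which L represents.

In the remaining case, g avoids 1, …, 6, 9, 10, 12, and some g(z,1) is 13 or 14. The possibilities are:

| b | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| c | 7, 13, 14 | 8, 13, 14 | 11, 13, 14 | 13, 14 |
| Δ | 49, 91, 98 | 55, 90, 97 | 73, 87, 94 | 82, 89 |

- For Δ = 55, 82, 87, 89, 90, 94, 98, the number m₁ is good.
- For Δ = 91, m₁ is good unless n ≡ 34 (mod 84). Since 34 ∈ S, we then have n ≥ 118, and m₃ is good.
- For Δ = 49, 73, 97, the form g represents 14. Use (5) if n ≥ 226, and (6) otherwise. This leaves n = 70, for which Δ ≠ 49 by Step 0. We have 70 = g(3,−1)+8 for Δ = 73, and 70 = g(2,−1)+32 for Δ = 97.

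### Step 3. n ≡ 7 (mod 12)

Take t = 19. We have n−7z² ∈ S in the following cases:

- z = 1 for n = 43, 79, 151, 187;
- z = 3 for n = 67, 103, 115, 127, 163, 199, 211, 223, 259, 271;
- z = 5 for n = 175, 247.

So n is one of 55, 91, 139, 235, 283, or else n ≥ 295. We also use a consequence of the three-square theorem:

**(7)** If two positive integers differ by 6 modulo 8, at least one is a sum of three squares.

**The case b = 0.** Here c or c+7 lies in E₁₉.

- If c = 4, then 55 = 7+3·16. For larger n, apply (7) to (n−7)/4 and (n−63)/4.
- If c = 12, then 55 = 7+12·4. For larger n, the form ⟨1,1,3⟩ represents (n−63)/4.
- If c = 9, then (1) forces n ≡ 7 (mod 8). We have 55 = 28+3·9. For n ≥ 295, (1) applies to n−7·6².

The other values of c are 7, 8, 10, 11, 14, 15, 17, 18, 19. For these, m₁ is good unless n ≡ c (mod 7). In that event Step 0 gives 7 ∤ c, so n is 1, 3, 4 or 5 modulo 7, and hence n ≥ 235. Then m₂ is good for c = 8 and 17, and m₃ is good for the rest.

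**The case b ≠ 0.** Here m₁ is good unless Δ ≡ 0, 3, 4 or 7 (mod 12). The conditions on g leave:

| b | 1 | 2 | 3 |
|---|---|---|---|
| c | 4, 8, 11, 19 | 4, 8, 16, 17 | 15, 16, 19 |
| Δ | 27, 55, 76, 132 | 24, 52, 108, 115 | 96, 103, 124 |

*Δ = 24 or 96.* Here g is 6z²+(z+2w)² or 6(z+w)²+(z−3w)². Each represents 6+s² for every odd s. Since n−6 ≡ 1 (mod 4), it is a sum of three squares, one of them odd.

*Δ = 132.* Here 2g = 11(z+w)²+3(z−3w)², which represents 99+3s² for every odd s. By the table, 2n−99 = X²+Y²+3s² for some X, Y, s. Reduction modulo 4 shows that s is odd and that X and Y are even. So n is a value of g plus (X²+Y²)/2 ∈ S.

*Δ = 27 or 108.* The first form contains the second, by doubling w. So take Δ = 108. The vectors (1,1) and (2,−1) are orthogonal, with norms 27 and 36. Hence L ⊃ ⟨4,4,36,27⟩.

For n > 243, apply (7) and (1) to (n−27)/4 and (n−243)/4. For smaller n, use the values g(1,−1) = 19, g(1,1) = 27 and g(3,−1) = 67:

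> 55 = 19+36, 91 = 27+64, 139 = 67+72, 235 = 27+208.

*Δ = 52, 55, 76, 103, 115 or 124.* Choose w by (5). Then m_w is good whenever it is positive, which is automatic for n ≥ 295. For the five smaller n, the value of w is:

| | Δ = 52, 115, 124 | Δ = 76, 103 | Δ = 55 |
|---|---|---|---|
| n = 55, 91, 235 | 1 | 2 | 4 |
| n = 139, 283 | 2 | 4 | 1 |

Positivity fails in exactly five cases. In each, n is a value of g plus an element of S:

- For Δ = 55, we have 55 = g(1,−2)+20 and 91 = g(1,1)+74.
- For Δ = 76, we have 139 = g(0,1)+128.
- For Δ = 103, we have 55 = g(1,1)+26 and 139 = g(1,−1)+122.

Steps 1–3 cover every squarefree n prime to 3. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

Let L be integer-valued. Suppose it represents the 31 integers and contains one of the six forms T. Let n again be a least counterexample.

We repeat the proof of Proposition 4. For T = ⟨1,1,2⟩, ⟨1,2,2⟩, U₆, U₁₀, U₁₈, U₂₂, take t = 14, 7, 10, 22, 14, 10 respectively.

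The projection v₀ now lies in T^# = {u ∈ ℚT : B(u,T) ⊂ ℤ}. Lemma 3 holds with the same proof, provided that every automorphism of T^#/T preserving Q modulo ℤ comes from an isometry of T. We check this.

- For ⟨1,1,2⟩, the classes of norm 1/8 are ±e₃/4. On their orthogonal complement, an automorphism can only permute e₁/2 and e₂/2.
- For ⟨1,2,2⟩, the classes of norm 1/8 are ±e₂/4 and ±e₃/4, and their orthogonal complement has order 2. So signed permutations give every automorphism.
- For the four forms U, the group is cyclic of order 12, 20, 36 or 44. There are at most four automorphisms to realize. Take f = (0,0,1), (1,−1,0), (0,1,0), (0,1,0) respectively. Then Q(f) = 2 and B(f,T) ⊂ 2ℤ, so the reflection τ in f preserves T. It acts trivially on the odd part of T^#/T. It acts nontrivially on the 2-part, because it moves any u with B(u,f) = 1 by f/2. So ±1 and ±τ give all four.

Each Tₚ with p odd contains a hyperbolic plane. At the odd primes dividing the discriminant, use ⟨1,2⟩ for p = 3 and 11, and ⟨1,1⟩ for p = 5. The argument at 2 never assumed that B is even, so it applies unchanged.

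It remains to treat case (ii) with n ≤ 4δ. Then (t,n) is one of

> (7,23), (10,26), (14,46), (22,38), (22,70), (22,86).

Only 86 is not among the 31 integers. For it, the last step of Proposition 4, with R = ⟨1,1⟩, forces c = 22. Finally 86 = 22+64. ∎

## 8. What is not proved

Odd cross coefficients bring in further ternary escalators. Many are not alone in their genus, and for others the automorphism condition of §7 fails. I have no analogue of Lemma 6 strong enough to cover all their extensions. For example, I have no proof by hand that determines the integers prime to 3 represented by the quaternary escalator

> x²+y²+6z²+7w²+xz+xw+yw+zw,

which has discriminant 597.

The 290-theorem [BH] gives the conclusion of the CCXC Theorem for any form that also represents 3, 6, 15, 21, 30, 42 and 93. The general integer-valued statement still rests on the computations in [DR].

## References

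[B] M. Bhargava, *On the Conway–Schneeberger fifteen theorem*, Contemp. Math. 272 (2000), 27–37.

[BC] M. Bordignon and G. Cherubini, *Coprime-universal quadratic forms*, arXiv:2406.01533.

[BH] M. Bhargava and J. Hanke, *Universal quadratic forms and the 290-theorem*, preprint.

[C] J. W. S. Cassels, *Rational Quadratic Forms*, Academic Press, 1978.

[D] L. E. Dickson, *Modern Elementary Theory of Numbers*, University of Chicago Press, 1939.

[DR] J. DeBenedetto and J. Rouse, *Quadratic forms representing all integers coprime to 3*, arXiv:1609.06563.

[JKS] W. C. Jagy, I. Kaplansky and A. Schiemann, *There are 913 regular ternary forms*, Mathematika 44 (1997), 332–341.

[K] I. Kaplansky, *The first nontrivial genus of positive definite ternary forms*, Math. Comp. 64 (1995), 341–345.

[LK] D. Lorch and M. Kirschmer, *Single-class genera of positive integral lattices*, LMS J. Comput. Math. 16 (2013), 172–186.

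[R] J. Rouse, *Quadratic forms representing all odd positive integers*, arXiv:1111.0979.
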